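\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\proof}{\noindent{\bf Proof: }}
\newcommand{\qed}{\hfill\mbox{$\Box$}\medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\title{Richman Games with Arbitrary Objectives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a Richman game the right to move is sold at auction. We show that on
every directed graph, and for every Borel winning condition, a critical
share of the money separates one player's wins from the other's, and that
this share is the value of a game of coin tosses. This remains true when
part or all of each payment goes to a bank. The Borel hypothesis can be
relaxed just as far as it can for games of alternating moves. For finite
graphs and conditions that ignore the opening moves, we also determine when
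a player can win without knowing the opponent's fortune.
\end{abstract}

\section{Introduction}

A game on a directed graph needs two rules, one to say who moves and one to
say who has won. When the players take turns, the second rule can be almost
anything: Martin \cite{M75} proved that one player has a winning strategy
whenever the winning plays form a Borel set.

Lazarus, Loeb, Propp and Ullman \cite{LLPU} studied David Richman's proposal
to replace the first rule by an auction. In their game Blue tries to bring a
token to a vertex $b$ of a finite digraph and Red tries to bring it to a
vertex $r$. Their main theorem attaches to each vertex a {\em cost}, such
that Blue wins if his share of the money is above the cost and Red wins if
it is below. The cost is also Red's chance of winning when a fair coin
assigns the moves. Moreover, a player who has enough money can win with
probability~1 without being told how much the opponent has.

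Here we ask what becomes of this theory when the rule for winning is
arbitrary. The token now travels forever on a digraph of any size. Blue wins
if its path belongs to a given set $W$, the {\em objective}, and otherwise
Red wins. Before each move the players simultaneously bid nonnegative amounts
that they can afford. The higher bidder pays the bid and moves the token. The
opponent receives a fixed fraction $\tau\in[0,1]$ of the payment, and a bank
keeps the rest. Thus $\tau=1$ is Richman's rule, $\tau=0$ is the Poorman rule,
and the values in between are the Taxman rules of \cite{LLPSU}. We prove the
following.

\begin{itemize}
\item For every digraph, every Borel objective and every $\tau$, each
position has a cost (Theorem~\ref{exist}).
\item Under Richman's rule the cost is always Red's chance of winning the
fair-coin game. For general $\tau$ it is the value of a coin-tossing game in
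which Red may offer to settle (Theorem~\ref{coin}). On a finite strongly
connected digraph, with an objective that ignores the opening moves, the cost
is given by a formula in a single critical probability
(Theorem~\ref{critical}). There is a similar formula when both players pay
their bids (Theorem~\ref{allpay}).
\item On a finite digraph, with an objective that ignores the opening moves,
there is an exact criterion for winning in ignorance of the opponent's fortune
(Theorem~\ref{blind}). Richman's rule always meets it, and no other value of
$\tau$ always does.
\item Every infinite game of alternating binary choices can be disguised as an
auction game on three vertices (Theorem~\ref{disguise}). So some objectives
have no cost, and the existence of costs for analytic objectives is equivalent
to analytic determinacy.
\end{itemize}

Earlier extensions of \cite{LLPU} treat one kind of objective at a time. The
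sequel \cite{LLPSU} keeps the target vertices and studies infinite digraphs
and other payment rules. Parity and mean-payoff objectives on finite digraphs
were solved for $\tau=1$ by Avni, Henzinger and Chonev \cite{AHC}, for
$\tau=0$ by Avni, Henzinger and Ibsen-Jensen \cite{AHI}, and for general
$\tau$ by Avni, Henzinger and \v{Z}ikeli\'c \cite{AHZ}. Avni, Jecker and
\v{Z}ikeli\'c treated mean payoff under all-pay rules \cite{AJZ}, and also
budgets drawn from a known finite distribution \cite{AJZ2}. Most recently,
Asadi et al.\ \cite{AHGKM} related Richman's rule to coin tosses for parity,
mean-payoff and discounted objectives, with a separate proof for each. For
$\tau<1$, no coin-tossing description of costs was known even for the original
objective of reaching a vertex, and one was thought unlikely \cite{AHZ,AJZ}.

Several of our tools are borrowed. Making one player bid first is the device
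used for discrete bids in \cite{AAH}, and spending a small surplus to avoid
ties appears, for games of bounded length, in \cite{BGH}. The passage between
a gambler's capital and a probability goes back to Ville \cite{V}. Martin
\cite{M98} combined it with Borel determinacy to show that Blackwell games
have values, and our argument for $\tau=1$ is an auction form of his. The bias
function $p(x)$ below was found in \cite{AHZ}.

\section{The Cost Function}

Let $D=(V,E)$ be a digraph in which every vertex has a successor. A {\em
position} is a finite path, and its {\em successors} are its extensions by one
arc. The infinite paths carry the topology generated by the sets of paths that
extend a given position. Until Section~\ref{det}, $W$ is a Borel set. To
recover the game of \cite{LLPU}, put loops at $b$ and $r$ and let $W$ be the
set of paths that reach $b$.

We write $B$ and $C$ for the fortunes of Blue and Red, and call $B/(B+C)$
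Blue's {\em share}. Multiplying both fortunes by a positive constant changes
nothing. A player {\em wins surely} if he or she has a strategy that wins
whatever the opponent does and however tied bids are resolved. The two players
cannot both win surely.

\begin{theorem}\label{exist}
For every position $h$ there is a number $R(h)\in[0,1]$ such that Blue wins
surely from $h$ if his share exceeds $R(h)$, and Red wins surely from $h$ if
his share is less than $R(h)$.
\end{theorem}

We call $R(h)$ the {\em cost} of $h$. Nothing is asserted when the share
equals the cost.

\medskip
\proof
Consider the following {\em open game}, started at $h$ with fortunes $(B,C)$.
In each round Blue makes an offer $(a,u)$, where $a\ge0$ is a rational number
that he can afford and $u$ is a successor. Red may {\em yield}, in which case
Blue pays $a$ and moves to $u$. If she can afford $a$ she may instead {\em
overrule}, in which case she pays $a$ and moves where she likes. The opponent
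of the payer receives $\tau a$.

Martin's theorem (\cite{M75}; see \cite[Theorem 20.5]{K}) says that if two
players alternately choose moves from arbitrary sets, a legal move always
being available, and if the plays won by the first form a Borel set, then one
of them has a winning strategy. The token's path is a continuous function of
the play of the open game, so the theorem applies. The winner of the open game
will keep a record of it on the side while playing the real auction, whose
fortunes we denote by $(B',C')$.

Suppose Blue wins the open game. Then he wins surely whenever $B'\ge B$ and
$C'\le C$. When his strategy offers $(a,u)$, he bids $a$. If he gets the move,
he goes to $u$ and records that Red yielded. If Red gets the move, she has paid
at least $a$, so $a\le C'\le C$, and he records that she overruled. Both
inequalities persist, and the real path is the recorded one.

Suppose Red wins the open game. Then she wins surely whenever
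\begin{equation}\label{slack}
B'\le B-\epsilon \quad\mbox{and}\quad C'\ge C+\epsilon
\end{equation}
for some $\epsilon>0$. It is enough to show that she can play one round, and
record it as a round that follows her strategy, so that (\ref{slack}) holds
afterwards with $\epsilon/2$. Let $\alpha$ be the supremum of the amounts $a$
for which her strategy overrules some offer $(a,u)$, with $\alpha=0$ if it
overrules none. Then $\alpha\le C$, so she can bid $\alpha+\epsilon/4$.

If Blue gets the move, pays $a'$ and goes to $u$, she picks a rational $a$
with $\alpha<a\le a'$. The offer $(a,u)$ is legal since $a'\le B'\le B$, and
her strategy yields to it. She records this round, and (\ref{slack}) still
holds. If she gets the move, she picks an offer $(a,u)$ with
$a\ge\alpha-\epsilon/4$ that her strategy overrules, records that round, and
moves as the strategy directs. If the strategy overrules no offer, she moves to
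any successor $u$ and records that she yielded to $(0,u)$. In both cases her
real payment exceeds the recorded one by at most $\epsilon/2$, as required.

Now let $R(h)$ be the infimum of those $x\in[0,1]$ for which Blue wins the open
game with fortunes $(x,1-x)$, and let $R(h)=1$ if there are none. If Blue's
share $y$ exceeds $R(h)$, he wins the open game for some $x<y$, and so wins
surely. If $y<R(h)$, Red wins the open game for any $x$ with $y<x<R(h)$, and
(\ref{slack}) holds with $\epsilon=x-y$.
\qed

To see how costs are related, we compute what an auction does to Blue's
share~$x$. Put
$$p(x)=\frac{\tau+(1-\tau)x}{1+\tau}.$$
This is $1/2$ under Richman's rule and $x$ under the Poorman rule. In general
$p$ is nondecreasing, $p(1-x)=1-p(x)$, and $p(x)$ lies between $x$ and $1/2$.
In particular $p(x)>0$ if $x>0$, and $p(x)<1$ if $x<1$.

Let the winning bid be the fraction $a<1$ of all the money in the players'
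hands. Blue's share becomes $(x-a)/(1-(1-\tau)a)$ if he paid, and
$(x+\tau a)/(1-(1-\tau)a)$ if Red paid. Define the {\em stake} of the bid to be
$d=(1+\tau)a/(1-(1-\tau)a)$. The two outcomes are then
\begin{equation}\label{step}
x-(1-p(x))\,d \qquad\mbox{and}\qquad x+p(x)\,d .
\end{equation}
The stake increases strictly with the bid, and every $d\in[0,1]$ is the stake
of some bid. Blue can afford the bid exactly when the first number in
(\ref{step}) is at least~0, and Red exactly when the second is at most~1.

Let $R^-(h)$ and $R^+(h)$ be the infimum and supremum of the costs of the
successors of $h$. The averaging property of \cite{LLPU,LLPSU} survives.

\begin{theorem}\label{average}
At every position,
\begin{equation}\label{eq}
R=p(R)\,R^-+(1-p(R))\,R^+ .
\end{equation}
\end{theorem}

\proof
Let $d=R^+-R^-$ and
$$f(x)=x-(1-p(x))d-R^-=x+p(x)d-R^+.$$
This function is continuous and strictly increasing, with $f(0)\le0\le f(1)$.
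Its zero $x^*$ is the only solution of $x=p(x)R^-+(1-p(x))R^+$. If Blue's share
$x$ exceeds $x^*$, he can afford the bid with stake $d$. Should he get the move,
his share still exceeds $R^-$, so he can go to a position that costs less than
his share. Should Red get it, his share exceeds $R^+$. Either way he goes on to
win surely. Hence $R\le x^*$, and by symmetry $R\ge x^*$.
\qed

\section{Coin-Tossing Interpretations}

In the {\em random-turn game} $G(q)$ there is no money. Each move is given to
Blue with probability $q$ and otherwise to Red.

The {\em settlement game} adds one step. Before each move Red names a number
$s\in[0,1]$. Blue may settle, in which case the game ends and Red scores $s$.
If he declines, a coin gives him the move with probability $p(s)$ and otherwise
gives it to Red. If he never settles, Red scores 0 when the path is in $W$ and 1
when it is not. Thus a greater demand by Red tilts the coin towards Blue.

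Once both players have fixed their strategies, the score is a Borel function of
the tosses. A game has {\em value} $R$ if, for each $\epsilon>0$, Blue can hold
Red's expected score to at most $R+\epsilon$ and Red can make it at least
$R-\epsilon$.

\begin{theorem}\label{coin}
For every $\tau$, the settlement game started at $h$ has value $R(h)$. If
$\tau=1$, then $R(h)$ is also the value of Red's probability of winning
$G(1/2)$.
\end{theorem}

The proof uses a construction that we shall need again. Suppose Blue has a
strategy that wins the auction surely, but the moves are being assigned in some
other way. He can consult his strategy by running a {\em shadow auction}. When
he is given the move, he records that Red bid 0 and that he won the auction,
and he moves as the strategy says. When Red is given the move, he records that
she matched his bid and won the tie. The shadow share changes according to
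(\ref{step}). The shadow auction breaks down only if Red could not have afforded
the match, that is, if (\ref{step}) would take the share above~1. If it runs
forever, the path is in $W$.

\medskip
\proof
If $R(h)=1$, there is nothing for Blue to do. Otherwise choose
$x_0\in(R(h),1)$ and let him run a shadow auction starting from share $x_0$.
Write $x_n$ for the shadow share after $n$ moves, and set it equal to 1 if the
shadow auction breaks down. Blue settles whenever Red names $s\le x_n$. In
particular he settles if $x_n=1$. We hold $x_n$ constant after a settlement.

If Blue declines, then $s>x_n$. With $d$ the stake of his shadow bid, the
conditional expectation of $x_{n+1}-x_n$ is at most
$$-p(s)(1-p(x_n))\,d+(1-p(s))\,p(x_n)\,d=(p(x_n)-p(s))\,d\le0 .$$
So $x_n$ is a bounded supermartingale, and it converges almost surely. Red's
score is at most the limit, since a settlement gives her at most $x_n$ and an
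endless play gives her~0. Her expected score is therefore at most $x_0$.

Next suppose $R(h)>0$, and choose $x_0\in(0,R(h))$. Red runs a shadow auction
for her own winning strategy, in which Blue's share is $x_n$, and she always
names $s=x_n$. She sets $x_n=0$ if the shadow auction breaks down. We hold $x_n$
constant once it is 0 or Blue has settled. The coin now has bias exactly
$p(x_n)$, so the two outcomes in (\ref{step}) average to $x_n$, and replacing a
negative outcome by 0 can only raise the average. So $x_n$ is a bounded
submartingale. Red's score is at least its limit: a settlement gives her $x_n$,
and an endless shadow auction gives her~1. Her expected score is at least $x_0$.

If $\tau=1$, the coin is fair whatever Red names. Her strategy, played against a
Blue who never settles, wins $G(1/2)$ with probability at least her $x_0$. Blue
can run his shadow auction in $G(1/2)$ until the share reaches~1. He loses only
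if it does, which has probability at most his $x_0$.
\qed

Poorman costs can be irrational on a finite digraph, which was the reason given
in \cite{AJZ} for doubting that they come from a game of chance. There is no
conflict, because Red chooses her demand from a continuum.

We note also that Theorems~\ref{exist} and~\ref{coin} hold when some vertices
are owned by one player, as in \cite{AHGKM}. At such a vertex the owner moves,
in the real game and in every auxiliary game, and no money changes hands. The
proofs are otherwise the same.

\section{Critical Probabilities}

From here through Section~\ref{ap}, $D$ is finite. An objective is {\em
prefix-independent} if deleting the first vertex of a path never affects whether
the path belongs to it. The cost of a position then depends only on its last
vertex. Call a game {\em flat} if, for each $\tau$, all its positions have the
same cost.

\begin{lemma}\label{flat}
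The game is flat in each of the following cases.
\begin{enumerate}
\item[{\bf (1)}] $D$ is strongly connected and $W$ is prefix-independent.
\item[{\bf (2)}] $E=V\times V$, and membership in $W$ is unaffected by changing
finitely many terms of a path.
\end{enumerate}
\end{lemma}

\proof
In case (1), let $v$ have the largest cost $m$. We may assume $m>0$. Since
$R^+(v)\le m$ and $p(m)>0$, equation (\ref{eq}) forces $R^-(v)=m$. So all
successors of $v$ have cost $m$, and hence all vertices do. In case (2), the cost
of a position depends only on its length. Then $R^-=R^+$, and (\ref{eq}) shows
that consecutive lengths have the same cost.
\qed

We say that a player wins $G(q)$ {\em almost surely} if from every position he or
she has a strategy that wins with probability~1 against all opposition.

\begin{theorem}\label{critical}
Suppose the game is flat, and let $t$ be its cost.
\begin{enumerate}
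\item[{\bf (1)}] Blue wins $G(p(x))$ almost surely for every $x\in(t,1]$, and Red
does so for every $x\in[0,t)$.
\item[{\bf (2)}] There is a number $p_c\in[0,1]$ such that Blue wins $G(q)$ almost
surely for $q>p_c$ and Red does so for $q<p_c$. If $\tau<1$, then $t$ is the
point of $[0,1]$ nearest to
$$\frac{(1+\tau)p_c-\tau}{1-\tau}.$$
If $\tau=1$, then $t$ is $0$ or $1$, according as Blue or Red wins $G(1/2)$
almost surely.
\end{enumerate}
\end{theorem}

The proof rests on the following lemma.

\begin{lemma}\label{account}
Suppose the game is flat with cost $t$. Let $x\in(t,1]$ and $q=p(x)$. From any
position, Blue can choose his moves and numbers $\delta_n\ge0$, using only the
earlier moves and the knowledge of who made them, with the following effect. The
sequence given by $M_0=2$ and
$$M_{n+1}=\begin{cases}M_n-(1-q)\delta_n&\mbox{if Blue is given the next move},\\
M_n+q\,\delta_n&\mbox{if Red is given it}\end{cases}$$
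never falls below $1$, and it is unbounded on every play whose path is not in $W$.
\end{lemma}

\noindent{\bf Proof of Lemma: }
Let $y=(t+x)/2$. Blue plays in phases $k=0,1,2,\dots$. He begins each phase with
a new shadow auction at share $y$, which is possible because every position costs
less than $y$. He ends the phase when (\ref{step}) takes the shadow share to $x$
or more. This includes the case of a breakdown.

During a phase the shadow share $y_n$ is less than $x$. It is at least $t$, since
otherwise Red would win the shadow auction surely. When the shadow bid in phase
$k$ has stake $d$, Blue takes $\delta_n=2^kd/(y-t)$. As $p(y_n)\le q$, the share
falls by at least $(1-q)d$ when he moves and rises by at most $qd$ when Red moves.
So the inequality
$$M_n\ge1+2^k\,\frac{y_n-t}{y-t}$$
is preserved during the phase. It holds at the start of phase 0. At the end of
phase $k$ it gives $M_n\ge1+2^{k+1}$, so it holds at the start of phase $k+1$.
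Thus $M_n\ge1$ always. If $M_n$ is bounded, some phase lasts forever, and the path
is in $W$.
\qed

\noindent{\bf Proof of Theorem~\ref{critical}: }
In $G(q)$ the sequence $M_n$ is a nonnegative martingale, so it is almost surely
bounded. This proves (1) for Blue, and Red's case is symmetric. For (2), let $p_c$
be the cost when $\tau=0$. Since then $p(x)=x$, part (1) gives the first
assertion. The players cannot both win the same $G(q)$ almost surely. So for any
$\tau$, part (1) shows that $p(x)\ge p_c$ when $x>t$ and $p(x)\le p_c$ when $x<t$.
For $\tau<1$ this determines $t$ as stated. For $\tau=1$, part (1) says that Blue
wins $G(1/2)$ almost surely if $t<1$ and that Red does if $t>0$.
\qed

Let $W$ be the set of paths whose long-run average weight is at least a given
number. Then Theorem~\ref{critical} yields the connection between mean payoff and
biased coins found in \cite{AHC,AHI,AHZ}. That connection therefore owes nothing
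to the arithmetic of averages.

For an example of another kind, auction the edges of the lattice ${\bf Z}^k$ in a
fixed order, and let each buyer declare the edge open or closed. Blue wins if the
open edges contain an infinite cluster. This game is flat by case (2) of
Lemma~\ref{flat}. In $G(q)$ Blue can open all his edges and Red can close all of
hers, so $p_c$ is the critical probability of bond percolation. Under the Poorman
rule, this is exactly the share of the money that Blue needs.

We can now compute costs on any finite digraph. A {\em bottom component} is a
strongly connected component that no arc leaves. Every vertex has a path to one.

\begin{theorem}\label{unique}
Let $W$ be prefix-independent. On each bottom component the cost is the constant
given by Theorem~\ref{critical}. The cost function is the only function
$V\to[0,1]$ that takes these values and satisfies {\rm(\ref{eq})}.
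\end{theorem}

\proof
Only uniqueness remains to be shown, and we adapt the maximum principle of
\cite{LLPU}. Suppose $R_1$ and $R_2$ are two such functions and
$m=\max(R_1-R_2)>0$. Among the vertices attaining $m$, choose $v$ with
$x_1=R_1(v)$ as large as possible. Put $x_2=x_1-m$ and $p_i=p(x_i)$. Then
$p_1\ge p_2$, $p_1>0$ and $p_2<1$. At $v$ we have $R_1^\pm\le R_2^\pm+m$, so
$$x_1=p_1R_1^-+(1-p_1)R_1^+\le p_2R_1^-+(1-p_2)R_1^+\le x_2+m=x_1 .$$
Equality holds throughout, and therefore $R_1^+=R_2^++m$. A successor that
maximizes $R_1$ thus attains $m$, so $R_1^+\le x_1$ by the choice of $v$. Since
$p_1>0$, it follows that $R_1^-=R_1^+=x_1$. Every successor $u$ now has
$R_1(u)=x_1$ and $R_2(u)\le R_2^+=x_1-m$, so $u$ could have been chosen in place
of $v$. Continuing in this way, we find that $R_1-R_2=m$ on a bottom component,
which is a contradiction. Hence $R_1\le R_2$, and by symmetry $R_1=R_2$.
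\qed

\section{Incomplete Knowledge}

In this section $W$ is prefix-independent and, as in \cite{LLPU}, a fair coin
breaks ties. Blue knows his own fortune $B>0$ and sees all bids and moves, but he
is not told $C$. Say that he can {\em win blind} from $v$ if he has a single
strategy that wins with probability~1 for every $C$ with $B/(B+C)>R(v)$.

\begin{theorem}\label{blind}
Blue can win blind from every vertex if and only if both of the following hold.
\begin{enumerate}
\item[{\bf (1)}] On every bottom component of cost less than $1$, he wins $G(1/2)$
almost surely.
\item[{\bf (2)}] If $\tau=0$, every vertex $v$ with $0<R(v)<1$ and $R^-(v)=0$ has
a successor from which all infinite paths belong to $W$.
\end{enumerate}
In particular, under Richman's rule he can always win blind.
\end{theorem}

\proof
The last statement follows from Theorem~\ref{critical}. When $0<R(v)<1$, we write
$C^*=B(1-R(v))/R(v)$, so that the fortunes Blue must beat are those with $C<C^*$.

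Assume (1) and (2), and let play start at $v$. If $R(v)=1$, there is nothing to
prove.

If $R(v)=0$, then (\ref{eq}) shows that every vertex reachable from $v$ has
cost~0. Blue sets aside half of his money. With the other half he follows a
strategy that wins surely against an imagined fortune of $2^k$, starting with
$k=1$, and he updates that fortune by the actual payments. If Red ever bids more
than her imagined fortune, he starts over with $k+1$, again setting aside half of
what he has. The total money never grows, so he does not start over once
$2^k\ge B+C$. His last attempt wins.

Now let $0<R(v)<1$. Following \cite{LLPU}, Blue imagines that Red starts with
$C^*$, and he updates this fortune by the actual payments. It always exceeds her
real fortune, so his imagined share stays below~1 and all her bids are legal in
the imagined game. As long as the imagined share equals the cost of the current
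vertex, he makes the bid with stake $R^+-R^-$. If he gets the move, he takes an
arc of {\em steepest descent}, that is, one leading to cost $R^-$. By
(\ref{step}) and (\ref{eq}), the imagined share then equals the cost again. If
Red moves, it is at least $R^+$. If it ever exceeds the cost, Blue {\em switches}
to a strategy that wins the imagined game surely.

Suppose that $\tau=0$ and that Blue moves from a vertex with $R>0$ and $R^-=0$.
Then he takes the successor provided by (2), which has cost~0, and he has won.
This is the only way for his imagined share to reach~0 when $\tau=0$. So we may
assume that $p$ is positive at his imagined share. By (\ref{step}), he then
switches whenever Red strictly outbids him.

From any vertex of cost less than~1, some path of steepest descent leads to a
bottom component. Indeed, among the vertices reachable by such paths take one,
$w$, of least cost. Then $R^-(w)=R(w)$, and since $p(R(w))<1$, equation
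(\ref{eq}) gives $R^+(w)=R(w)$. So every arc out of $w$ is of steepest descent and
leads to another vertex of least cost. Hence everything reachable from $w$ is
reachable by steepest descent.

Outside the bottom components, let Blue follow a shortest such path. In each round
that Red does not outbid him, he gets the move with probability at least $1/2$. So
in any $|V|$ consecutive rounds he has conditional probability at least $2^{-|V|}$
of switching, winning by (2), or reaching a bottom component. With probability~1,
one of these eventually happens. If he reaches a bottom component without having
switched, its cost is less than~1 and he bids~0 there. Every round is then a tie
until he switches. He chooses his moves by the strategy in (1), so the probability
that he never switches and yet loses is~0.

Conversely, suppose Blue can win blind from every vertex. Let $v$ lie in a bottom
component of cost $t<1$. If $t=0$, Theorem~\ref{critical} gives (1), because
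$p(1/2)=1/2$. If $t>0$, let Red always bid~0. Suppose that after some sequence of
ties and moves Blue makes a first positive bid. Paying it would take his share
strictly below $t$ if $C$ were $C^*$, and so it does the same for $C$ slightly
below $C^*$. Red then wins surely. This happens with positive probability, which
is impossible. So Blue always bids~0, and his moves form a strategy that wins
$G(1/2)$ with probability~1.

Finally, let $\tau=0$, $0<R(v)<1$ and $R^-(v)=0$. By (\ref{eq}),
$R^+(v)=B/C^*$, and in particular $B\le C^*$. Suppose Blue's first bid is less
than $B$, and fix $c$ strictly between that bid and $B$. If $C$ is close enough to
$C^*$, Red can bid $c$ and leave him with share $B/(B+C-c)<R^+(v)$, after which she
wins. So he must bid $B$. If Red bids 0, he is left with nothing. When $C>0$, she
then wins every later auction by bidding half her fortune. His one move must
therefore lead to a vertex from which all paths are in $W$.
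\qed

For every $\tau<1$, condition (1) can fail. Take $V=\{0,1\}$ with all four arcs,
and let Blue win if the lower density of 1's is at least $\theta$, where
$1/2<\theta<1/(1+\tau)$. Then $p_c=\theta$, the cost is less than~1, and Red wins
$G(1/2)$ almost surely. Condition (2) can fail even for the objective of reaching
$b$. Take the arcs $v\to u$, $v\to r$, $u\to u$ and $u\to b$, so that $R(v)=1/2$
and $R(u)=0$.

Finiteness is needed too, even under Richman's rule. Put $w_0=r$, and for $n\ge1$
take the arcs $v_n\to v_{n+1}$, $v_n\to w_n$, $w_n\to w_{n-1}$ and $w_n\to b$. Let
Blue's objective be to reach $b$. Equation (\ref{eq}) and the boundedness of $R$
give $R(w_n)=2^{-n}$ and $R(v_n)=\frac23\,2^{-n}$. Start at $v_1$ and let Red
bid~0. At each $v_n$, a blind Blue must make the bid with stake $R^+-R^-$ in the
imagined game and move to $v_{n+1}$. For $C$ close to $C^*$, a smaller bid lets Red
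outbid him too cheaply, while a larger bid or the other move leaves him below the
cost. So the token never reaches $b$.

\section{All-Pay Auctions}\label{ap}

Lemma~\ref{account} also settles flat games in which {\em both} players pay their
bids, each receiving $\tau$ times the bid of the other. Here the players bid at
random. Let
$$\Lambda(p)=\frac{p}{2(1-p)}\quad\mbox{for }p\le\tfrac12,\qquad
\Lambda(p)=1-\frac{1-p}{2p}\quad\mbox{for }p\ge\tfrac12 .$$
This function was found for mean-payoff objectives in \cite{AJZ}. The bids we use,
uniform apart from an atom at zero, are the familiar ones for all-pay auctions.

\begin{theorem}\label{allpay}
Play a flat game by the all-pay rule, with Blue's share $x\in(0,1)$. If $\tau<1$,
then Blue can win with probability $1$ when $\Lambda(p(x))>p_c$, and Red can when
$\Lambda(p(x))<p_c$. If $\tau=1$, the player who wins $G(1/2)$ almost surely can
win with probability $1$.
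\end{theorem}

\proof
Since $\Lambda(1-p)=1-\Lambda(p)$, it suffices to treat Blue. Choose $y\in(0,x)$,
and put $p=p(y)$ and $q=\Lambda(p)$. If $\tau<1$, take $y$ so close to $x$ that
$q>p_c$, and apply Lemma~\ref{account} to the Poorman rule with bias $q$. If
$\tau=1$, then $q=1/2$, and we apply the lemma to Richman's rule. In both cases
Blue obtains moves and a sequence $M_n$. He counts a round as Red's unless he
strictly outbids her. If a tie gives him the move, he moves arbitrarily.

Define his {\em surplus} to be $S=(1-y)B-yC$. It is positive at the start and
bounded above. Bids of $a$ by Blue and $c$ by Red change it by
$(1+\tau)(pc-(1-p)a)$. Put
$$\theta=\min\Bigl(1,\frac p{1-p}\Bigr),\qquad
\kappa=\frac{(1-q)^2\min(q,1-q)^2}{4},\qquad \beta=\frac\kappa8 .$$
In round $n$ let $d=\delta_n/M_n$. Then $d<1/(1-q)$, so $\beta d\le1/2$. Blue bids
uniformly on $[0,s]$ with probability $\theta$, and otherwise bids~0, where
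$$s=\frac{\beta\theta d\,S}{(1+\tau)p}.$$
He can afford this, because $(1-y)s\le(1+\tau)(1-p)s\le\beta dS\le(1-y)B$.

We claim that $S$ stays positive and that $M_n^\beta/S$ is a supermartingale. A
round with $d=0$ is harmless. Otherwise condition on Red's bid $c$, and let
$z=\min(1,c/s)$. The round multiplies $M_n$ by $1+X$, where $X=-(1-q)d$ with
probability $\theta(1-z)$ and $X=qd$ otherwise. It multiplies $S$ by at least
$1+Y$, where
$$Y=\beta\theta d\Bigl(z-\frac{1-p}{p}\cdot\frac as\Bigr),\qquad |Y|\le\beta d\le\frac12.$$
The definition of $\Lambda$ gives $q=\theta-\theta^2(1-p)/(2p)$, and so
$${\bf E}\,Y=\beta\theta d\Bigl(z-\frac{\theta(1-p)}{2p}\Bigr)
=\beta d\bigl(q-\theta(1-z)\bigr)=\beta\,{\bf E}\,X .$$
We have $0<1+X\le1/(1-q)$ and $\min(q,1-q)\,d\le|X|\le d$. Taylor's theorem
therefore gives $(1+X)^\beta\le1+\beta X-\kappa\beta d^2$. Hence
$$\frac{(1+X)^\beta}{1+Y}-1\le\frac{\beta X-Y-\kappa\beta d^2}{1+Y}
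\le\beta X-Y+4\beta^2d^2-\frac{\kappa\beta d^2}2=\beta X-Y .$$
The right side has expectation~0, which proves the claim. A nonnegative
supermartingale is almost surely bounded, and $S$ is bounded. So $M_n$ is almost
surely bounded, and then the path is in $W$.
\qed

\section{Determinacy}\label{det}

One might hope that money makes Martin's theorem unnecessary, and that every
objective has a cost. We finish by showing that it does not. For
$A\subseteq\{0,1\}^{\bf N}$, the {\em alternating game} $A$ is the one in which two
players take turns choosing digits, and the first player wins if the resulting
sequence is in $A$.

\begin{theorem}\label{disguise}
Let $V=\{0,1,*\}$ and $E=V\times V$. For every $A\subseteq\{0,1\}^{\bf N}$ there is
an objective $W_A$ with the following property, for every $\tau$ and every share in
$[0.45,0.55]$. Blue wins surely if and only if the first player has a winning
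strategy in the alternating game $A$, and Red wins surely if and only if the second
player has one.
\end{theorem}

\proof
Divide the moves into consecutive blocks of lengths $N_k=2000\cdot2^k$ for $k\ge1$.
We first show that a player with at least $0.45$ of the money can bid so as to get
more than a third of the moves in every block, however the token is moved. By
symmetry we may take this player to be Blue.

Imagine a coin that gives Blue each move with probability $2/5$. Let $F_n$ be the
conditional probability, given who made the first $n$ moves, that he gets at most a
third of the moves in some block. By Chebyshev's inequality,
$F_0\le\sum_k57/N_k<0.05$. Getting a move can only help him. So for some
$d\in[0,1]$ determined by the past, $F_{n+1}$ is $F_n-\frac35d$ if he gets the next
move and $F_n+\frac25d$ if he does not. In the real auction he makes the bid with
stake $d$. Since $p(x)\ge2/5$ for $x\ge2/5$, formula (\ref{step}) shows by induction
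that he can afford these bids and that his share always exceeds $\frac25+F_n$. Hence
$F_n$ never equals~1, and no block goes against him.

Now let Blue own the odd blocks and Red the even ones. A block of length $N$ is
judged as follows. If $*$ occurs at most $N/3$ times, the owner's opponent has
committed a {\em foul}. Otherwise, if neither digit occurs more than $N/3$ times,
the owner has committed a foul. In the remaining case exactly one digit occurs more
than $N/3$ times, and we call it the digit of the block. The first player to foul
loses. If nobody fouls, Blue wins exactly when the sequence of digits is in $A$.
This defines $W_A$.

Call a player {\em honest} if he or she bids as above, always plays $*$ in the
opponent's blocks, and plays one fixed digit throughout each of his or her own
blocks. An honest player never fouls. Unless the opponent fouls, the digit of each
block of an honest owner is the one that the owner chose.

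If the first player has a winning strategy in $A$, Blue wins surely by playing
honestly and choosing his digits by that strategy. Conversely, suppose Blue has a
strategy that wins surely. The first player can run it against an honest Red who
copies the second player's digits. Red never fouls, so Blue never does. Every block
therefore has a digit, and the sequence of digits is in $A$. The first player wins by
playing the digits of Blue's blocks. The same arguments apply to Red and the second
player.
\qed

\begin{cor}
Fix any $\tau$.
\begin{enumerate}
\item[{\bf (1)}] There is an objective on three vertices for which neither player
wins surely at any share in $[0.45,0.55]$.
\item[{\bf (2)}] Theorem~\ref{exist} holds for all analytic objectives on countable
digraphs if and only if all analytic alternating games are determined. The same is
true with ``projective'' in place of ``analytic''.
\end{enumerate}
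\end{cor}

\proof
Using the axiom of choice, Gale and Stewart \cite{GS} constructed an alternating
game in which neither player has a winning strategy. This gives (1).

For (2), note that $W_A$ is the union of an open set and the preimage of $A$ under a
continuous map defined on a closed set. So $W_A$ is analytic, or projective, when $A$
is. If $W_A$ has a cost, then Blue wins surely at share $0.55$ or Red wins surely at
share $0.45$, and so $A$ is determined.

Conversely, on a countable digraph the open game of Theorem~\ref{exist} has countably
many moves, and its winning set is a continuous preimage of $W$. For both of these
classes, determinacy with binary moves gives determinacy with countably many moves by
the usual coding. The proof of Theorem~\ref{exist} used the Borel hypothesis for
nothing else.
\qed

Harrington \cite{H} showed that analytic determinacy implies the existence of $0^\#$.
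So if the usual axioms of set theory are consistent, they do not suffice to extend
Theorem~\ref{exist} from Borel objectives even to analytic ones.

\end{document}
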